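# Rezk Completion and Univalence for Double Bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasekh, van der Weide, Ahrens and North proved that gregarious univalence of a Verity double bicategory is equivalent to univalence of its horizontal bicategory, assuming local univalence, vertical saturation and weak horizontal invariance. We replace these hypotheses by a necessary and sufficient condition, valid for all Verity double bicategories. We then show that every Verity double bicategory has a Rezk completion with the expected universal property, and that identities of univalent ones are weak equivalences. The completion determines exactly when a double bicategory has a horizontally univalent model. It comes from a general theorem on finitary structures of any dimension, which requires only that duplicating objects does not change indiscernibilities. Two examples show that this requirement cannot be dropped.

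## 1 Introduction

This work relates *double categories*, *univalence conditions* and *Rezk completions*. We describe what the known univalence criterion leaves open (1.1), state our results (1.2, 1.3), and compare them with the literature (1.4).

### 1.1 Limitations of the Known Criterion

The *univalence maxim* of Rasekh, van der Weide, Ahrens and North [RWAN] asks that each notion of equivalence of categorical structures be realized as the identity type of a suitable class of structures. For Verity double bicategories, the class in question is given by gregarious univalence. Their main theorem [RWAN, Theorem 10.4] concerns a locally univalent, vertically saturated and weakly horizontally invariant $B$. It states that such a $B$ is gregarious univalent if and only if its horizontal bicategory $\mathsf H_B$ is globally univalent.

Two questions remain. The first is which hypotheses are really needed. The second is whether a double bicategory that is not univalent is at least equivalent to a univalent one. Without this, the maxim covers only some double bicategories.

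### 1.2 Main Results

1. **The exact criterion** (Theorem 7.2). For every $B$, any two of the following imply the third: gregarious univalence; global univalence of $\mathsf H_B$; and the conjunction of a lifting condition (L) and a kernel condition (K). Both implications of the original theorem fail if saturation is simply deleted (Example 7.4).
2. **The Rezk completion** (Theorem 6.3). Every $B$ has a weak equivalence to a univalent double bicategory $\mathsf{RC}(B)$, universal among functors into univalent ones. Identities of univalent double bicategories are weak equivalences. The same holds for bicategories.
3. **The comparison without univalence** (Theorem 7.5). A surjection of 2-types $\pi_B$ measures the difference between the two univalence conditions. Its sections control the horizontally univalent models of $B$, and every surjection of 2-types occurs.
4. **General structures** (Theorem 5.2). Every *stable* model of a finitary theory has a Rezk completion. Without stability, completions need not exist, and a weak equivalence between univalent structures need not be an equivalence (Examples 5.4 and 5.5).

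### 1.3 A Diagrammatic Summary

For locally univalent $B$ we obtain two surjections:
$$\operatorname{ob}B\xrightarrow{\ \eta\ }\operatorname{ob}\mathsf{RC}(B)\xrightarrow{\ \pi_B\ }\operatorname{ob}\mathsf{RC}(\mathsf H_B).$$

| Property of the maps | Property of $B$ |
|---|---|
| $\eta$ is an equivalence | gregarious univalence |
| $\pi_B\circ\eta$ is an equivalence | global univalence of $\mathsf H_B$ |
| the fibers of $\pi_B$ are connected | (L) |
| the fibers of $\pi_B$ are sets | (K) |

### 1.4 Related Work

The Rezk completion of categories is due to Ahrens, Kapulkin and Shulman [AKS]. It has been extended to monoidal categories [WMA], enriched categories [W] and elementary topoi [WW]. A locally univalent bicategory is weakly equivalent to a univalent one by the Yoneda lemma [AFMVW]. Bocquet [B] constructs strict Rezk completions of models of type theory. We know of no earlier completion for double bicategories.

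We take the notion of *indiscernibility* from Ahrens, North, Shulman and Tsementzis [ANST]. Their univalence principle covers a non-algebraic version of double bicategories, but concerns strong equivalences. They leave open its extension to weak equivalences [ANST, §1.5], as well as the existence of completions in general.

Gregarious equivalences are due to Campbell [C]; see also [MSV2]. Weak horizontal invariance comes from [MSV1]. Section 3 uses the standard calculus of companions [S] and the standard transport of pseudofunctors along equivalences. Describing a non-univalent structure by a surjection onto a univalent one follows the idea of flagged categories [AF].

## 2 Verity Double Bicategories

In this section we fix definitions and conventions. We work in the type theory of [HoTT], with its higher inductive types and with judgmental η-rules for Π and Σ. We assume neither choice nor excluded middle. Composition of 1-cells is written in diagrammatic order.

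A weak equivalence of categories is a fully faithful, merely essentially surjective functor. We use the following facts.

- **(F1)** Every category has a weak equivalence to a univalent one. Precomposition with a weak equivalence is an equivalence on functor categories into a univalent category [AKS, Theorems 8.4, 8.5; HoTT, §9.9].
- **(F2)** Identities of univalent categories are weak equivalences, and functor categories into a univalent category are univalent [AKS, §§4, 6].
- **(F3)** In a locally univalent bicategory, being an adjoint equivalence is a proposition [AFMVW].

**Definition 2.1** ([V]). A **Verity double bicategory** $B$, or just double bicategory, consists of

1. bicategories $\mathsf H_B$ and $\mathsf V_B$ with the same type of objects;
2. sets $(u\,{}^f_g\,u')$ of **squares** with top $f$, bottom $g$, left side $u$ and right side $u'$, functorial in the four sides, contravariantly in $f$ and $u$;
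3. identity squares $1_f$ and $1_u$, a horizontal composition $s\mid t$, and a vertical composition $s/t$, with $s$ above $t$.

The operations are natural in 2-cells. In particular, a 2-cell on a shared side may be moved from one factor to the other. They are associative and unital up to the actions of associators and unitors. They satisfy interchange, $1_{fg}=1_f\mid 1_g$ and $1_{uu'}=1_u/1_{u'}$, and the two identity squares of an object agree.

**Definition 2.2.** A **companion pair** on a horizontal $h:x\to y$ and a vertical $v:x\to y$ consists of squares $\alpha:(1\,{}^1_h\,v)$ and $\beta:(v\,{}^h_1\,1)$ such that $\alpha\mid\beta=1_h$ and $\alpha/\beta=1_v$, up to unitors. A **gregarious equivalence** consists of adjoint equivalences $h$ and $v$ with a companion pair. We write $\mathsf{Greg}(x,y)$ for their type, and $\mathsf{Hor}(x,y)$ for the type of horizontal adjoint equivalences.

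We call $B$ **gregarious univalent** if each map $(x=y)\to\mathsf{Greg}(x,y)$ is an equivalence. It is **locally univalent** if $\mathsf H_B$ and $\mathsf V_B$ are, and **univalent** if both conditions hold.

**Definition 2.3.** A **functor** consists of a horizontal and a vertical pseudofunctor with the same object map, together with equivariant maps on squares that preserve identities and composites up to the unitors and compositors. It is **fully faithful** if it is a weak equivalence on all hom-categories and bijective on all sets of squares. It is a **weak equivalence** if, moreover, every object of the target is merely gregarious equivalent to one in the image.

For a map $p:X\to\operatorname{ob}C$, the **restriction** $p^*C$ has objects $X$, and its cells are the cells of $C$ between the images.

**Convention 2.4.** Call a 2-cell *canonical* if it is formally built from associators, unitors, constraints of pseudofunctors, and units and counits of specified adjoint equivalences $h\dashv h^*$. There is at most one canonical cell between two formal words. This is coherence for pseudofunctors together with the triangle identities, which say that the two cancellations in $hh^*h$, and the two in $h^*hh^*$, agree.

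We omit canonical cells and their actions. This is harmless for squares as well. By naturality, an action on an inner side of a grid moves across that side, and an action on an outer side moves out of the composite. Rebracketing a grid only introduces further canonical actions. Hence we may calculate as in a strict double category in which the specified equivalences are isomorphisms. See [FS] for a systematic treatment of such pastings.

**Lemma 2.5.** *Let $A$ and $C$ be locally univalent, and let $p:\operatorname{ob}A\to\operatorname{ob}C$. Identities $A=p^*C$ of structures on $\operatorname{ob}A$ are equivalent to fully faithful functors $A\to C$ with object map $p$. This equivalence commutes with restriction.*

*Proof.* We contract the type of pairs $(A,F)$, with objects and object map fixed, in layers. By (F2), we may take the hom-categories to be those of $p^*C$ and the hom-functors to be identities. An identity 1-cell with its unitor is then an object of a univalent category with an isomorphism to a given object, so it contracts. The same holds for a composition functor with its compositor. The pseudofunctor laws now say that the associators and unitors are those of $C$.

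The sets of squares with their bijections contract by univalence. The remaining laws of $F$ say that the actions and operations on squares are those of $C$. Compatibility with restriction follows by path induction. ∎

## 3 Companion Pairs and Duplicated Objects

We now determine the data needed to extend a functor to a duplicate of an object. We first show that the square $\alpha$ of a gregarious equivalence is invertible in both directions.

**Lemma 3.1.** *Given a gregarious equivalence $(h,v,\alpha,\beta)$, define its **corners** by*
$$c_{se}=\alpha,\qquad c_{sw}=\beta\mid 1_{h^*},\qquad c_{ne}=\beta/1_{v^*},\qquad c_{nw}=(1_{h^*}\mid\alpha)/1_{v^*}.$$
*The pairs $(c_{se},c_{sw})$ and $(c_{ne},c_{nw})$ are inverse under $\mid$. The pairs $(c_{se},c_{ne})$ and $(c_{sw},c_{nw})$ are inverse under $/$. In particular, $\alpha$ determines $\beta$.*

*Proof.* We have $\alpha\mid c_{sw}=1_h\mid1_{h^*}=1$. For a square $t$ with left side $v$ and bottom $g$, interchange gives
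$$(\alpha\mid t)/(\beta\mid 1_g)=(\alpha/\beta)\mid(t/1_g)=t .$$
Thus $\alpha\mid-$ is injective, and $\alpha\mid c_{sw}\mid\alpha=\alpha\mid1_v$ implies $c_{sw}\mid\alpha=1_v$. The transposed argument shows that $c_{ne}$ is the $/$-inverse of $\alpha$.

It follows that $\beta=c_{sw}\mid1_h$ has the $\mid$-inverse $1_{h^*}\mid\alpha$. By interchange, $c_{ne}$ has the $\mid$-inverse $c_{nw}$. Again by interchange, $c_{sw}/c_{nw}$ and $c_{nw}/c_{sw}$ are the $\mid$-inverses of $c_{se}/c_{ne}=1$ and $c_{ne}/c_{se}=1_h$. They therefore equal $1$ and $1_{h^*}$. ∎

Let $B$ have objects $X$, and let $a:X$. Put $B^a=[\mathrm{id},a]^*B$, which has objects $X+1$. We call the objects in $X$ *old* and write $*$ for the new one. The identity of $a$ gives a tautological gregarious equivalence $\iota:\mathsf{Greg}(a,*)$ in $B^a$.

**Proposition 3.2.** *Let $G:B\to D$ be a functor with $D$ locally univalent, and let $d$ be an object of $D$. The map $F\mapsto F\iota$ is an equivalence from the type of extensions $F:B^a\to D$ of $G$ with $F(*)=d$ to $\mathsf{Greg}(Ga,d)$. If $G$ is fully faithful, so is every extension.*

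*Proof.* We apply $G$ to a cell of $B^a$ by regarding it as a cell of $B$.

*Step 1: bicategories.* We show that extensions of the horizontal pseudofunctor correspond to $\mathsf{Hor}(Ga,d)$. Given an extension $F$, let $h_z$ be $F\iota$ if $z=*$ and the empty word if $z$ is old. For $f:z\to z'$, the compositors give an isomorphism
$$\kappa_f:h_z\,Ff\cong Gf\,h_{z'},$$
which is natural in $f$ and compatible with identities and composition.

By (F2), an identity $F=F'$ is a natural family $\theta_f:Ff\cong F'f$ that respects unitors and compositors and is trivial between old objects. Put $t_*=\theta_\iota$, and let $t_z$ be trivial for old $z$. Then
$$\kappa'_f\circ(t_z\,\theta_f)=(Gf\,t_{z'})\circ\kappa_f. \tag{1}$$

Conversely, let $t_*:F\iota\cong F'\iota$ be arbitrary. Whiskering with the equivalence $h_z$ is fully faithful, so (1) has a unique solution $\theta_f$ for every $f$. The solutions are natural in $f$ because $\kappa$ and $\kappa'$ are. They respect compositors because $\theta_f\theta_g$ solves (1) for $fg$, and they respect unitors for the same reason. They are trivial between old objects, and $\theta_\iota=t_*$. By (F3), the map $F\mapsto F\iota$ is therefore an embedding.

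This embedding has a section. Given $h$, put $Ff=h_z^*\,Gf\,h_{z'}$, with the canonical cells as unitors and compositors. Hence it is an equivalence. The vertical case is identical.

*Step 2: squares.* By Step 1, we may assume that the two pseudofunctors are obtained by conjugating with adjoint equivalences $h$ and $v$. It remains to show that extensions to squares correspond bijectively to companion pairs on $(h,v)$.

Given a companion pair, let $c^z$ be its corners if $z=*$ and identity squares if $z$ is old. For a vertical 1-cell $u:z\to z'$, put
$$\lambda_u=c^z_{nw}/1_{Gu}/c^{z'}_{sw},\qquad \rho_u=c^z_{ne}/1_{Gu}/c^{z'}_{se}.$$
For $s:(u\,{}^f_g\,u')$, define
$$Fs=\lambda_u\mid Gs\mid\rho_{u'}. \tag{2}$$

By Lemma 3.1, $\lambda_u$ and $\rho_u$ are inverse under $\mid$. So $F$ preserves $\mid$ and the squares $1_u$. The same lemma gives
$$\lambda_{uu'}=\lambda_u/\lambda_{u'},\qquad\rho_{uu'}=\rho_u/\rho_{u'},\qquad\lambda_{1_z}=1_{h_z^*},\qquad\rho_{1_z}=1_{h_z}.$$
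So $F$ preserves $/$ and the squares $1_f$. It is equivariant by naturality of identities and composites, and it extends $G$. It sends the square $\alpha$ of $\iota$ to the given $\alpha$, so it recovers the given companion pair.

Conversely, the corners of $\iota$ are identity squares of $a$. Hence every square of $B^a$ is the composite, in the pattern (2), of these corners and a square between old objects. Every extension $F$ therefore satisfies (2) for the corners of $F\iota$. The two constructions are thus inverse.

Finally, conjugation is an equivalence on hom-categories, and composing with $\lambda_u$ and $\rho_{u'}$ is bijective on squares. This proves the last assertion. ∎

## 4 Finitary Theories

The previous section adds one object at a time, whereas a completion must add a whole type of objects coherently. In this section we reduce the second problem to the first. We write $[n]$ for the type with $n$ elements, and $z_\alpha=(z_{\alpha(1)},\dots,z_{\alpha(m)})$ for a tuple $z:Z^n$ and a map $\alpha:[m]\to[n]$.

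**Definition 4.1.** A **finitary theory** $\Phi$ over a type $Y$ is a finite list of fields. For a type $Z$ with a map $c:Z\to Y$, the $k$-th field has the form
$$t_k:\prod_{z:Z^{n_k}}T_k\Big(cz,\ \big(t_j(z_\alpha)\big)_{j<k,\ \alpha:[n_j]\to[n_k]}\Big),$$
where the type family $T_k$ does not mention $Z$. The iterated Σ-type of these fields is the type $\Phi(Z,c)$ of **models**. The list, the **arities** $n_k$ and the maps $\alpha$ belong to the metatheory, so our results on finitary theories are schemata.

For $y:Y^n$, a **table** $e:\Phi[n](y)$ is a finite tuple of entries $e_{k,\alpha}$, one for each $k$ and $\alpha:[n_k]\to[n]$, typed in the same way. Thus $\Phi[n](y)\simeq\Phi([n],y)$. A model $s$ has a table $s|z$ at each tuple $z$, and a table $e$ has subtables $e|\alpha$. Judgmentally,
$$(s|z)|\alpha\equiv s|z_\alpha,\qquad (e|\alpha)|\beta\equiv e|\alpha\beta.$$
Models restrict along maps $f$ over $Y$, and we write $f^*$ for restriction.

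Locally univalent double bicategory structures on $Z$ form a finitary theory over the unit type, since each operation and law involves finitely many objects. For fixed $B$ and $D$, the functors $c^*B\to D$ form a finitary theory over $\operatorname{ob}B$. Two constructions give further theories.

*Extensions.* Let $G:\Phi(X,p)$. The fiber of $\mathrm{inl}^*:\Phi(X+Z,[p,c])\to\Phi(X,p)$ over $G$ is the type of models on $(Z,c)$ of a finitary theory $\Phi_G$. To obtain it, split each field into $2^{n_k}$ cases according to the summands of its arguments. The case with all arguments in $X$ is supplied by $G$. In the other cases, absorb the quantifiers over $X$ into $T_k$.

*Identities.* For $s,s':\Phi(Y,\mathrm{id})$, the types $c^*s=c^*s'$ are equivalent to the types of models of a finitary theory, compatibly with restriction. Its $k$-th field gives a dependent path from $t_k(cz)$ to $t'_k(cz)$, over the identity of tables assembled from the earlier fields. Indeed, by induction on $k$, the total space of these data over $s'$ is an iterated singleton, with a reflexivity element preserved by restriction. The data therefore classify identities. The same argument for tables supplies the identity needed to state the next field.

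**Lemma 4.2.** *Suppose that $\Phi[n](y)$ is contractible for every arity $n$ of $\Phi$ and every $y:Y^n$. Then every $\Phi(Z,c)$ is contractible.*

*Proof.* Let $I$ be the interval type, whose induction principle computes judgmentally at $0$ and $1$ [HoTT, §6.3]. By recursion on $k$, we construct the field $t_k$ of a model $t$ on $(Y,\mathrm{id})$, together with terms
$$\gamma_k(y,e,i):T_k\Big(y,\big(\gamma_j(y_\alpha,e|\alpha,i)\big)_{j<k,\alpha}\Big)\qquad\big(y:Y^{n_k},\ e:\Phi[n_k](y),\ i:I\big)$$
such that $\gamma_k(y,e,0)\equiv e_{k,\mathrm{id}}$ and $\gamma_k(y,e,1)\equiv t_k(y)$.

The displayed type is well formed because $(e|\alpha)|\beta\equiv e|\alpha\beta$. At $i=0$ it is the type of $e_{k,\mathrm{id}}$. At $i=1$ it is the type required of $t_k(y)$, which does not depend on $e$. Let $\tau_y(e)$ be the transport of $e_{k,\mathrm{id}}$ from $0$ to $1$. Define $t_k(y)$ to be the value of $\tau_y$ at the center of $\Phi[n_k](y)$. Contractibility gives a path $\tau_y(e)=t_k(y)$, and this path defines $\gamma_k$ by induction on $I$.

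For any $s:\Phi(Z,c)$, the map
$$I\to\Phi(Z,c),\qquad i\mapsto\big(\lambda z.\,\gamma_k(cz,s|z,i)\big)_k$$
has the value $s$ at $0$ and $c^*t$ at $1$. Hence $c^*t$ is a center of contraction. ∎

**Proposition 4.3 (Descent).** *Let $p:X\to Y$ be surjective. Suppose that $\mathrm{inl}^*:\Phi(X+[n],[p,pa])\to\Phi(X,p)$ is an equivalence for every $n$ and $a:X^n$. Then $p^*:\Phi(Y,\mathrm{id})\to\Phi(X,p)$ is an equivalence.*

*Proof.* Fix $G:\Phi(X,p)$. A finite tuple $y:Y^n$ is merely of the form $pa$, so $\Phi_G[n](y)$ is contractible. By Lemma 4.2, $\mathrm{inl}^*:\Phi(X+Z)\to\Phi(X)$ is an equivalence for every type $Z$ over $Y$.

Take $Z=X+Y$ and $c=[p,\mathrm{id}]$. The two maps $[\mathrm{inl},\mathrm{id}]$ and $\mathrm{id}+c$ from $X+Z$ to $X+Y$ lie over $Y$ and agree on $X$. Hence the restrictions along them are homotopic. Restricting further to $Z$ gives $\mathrm{id}\sim c^*\circ\mathrm{inr}^*$ on $\Phi(X+Y)$. Also $\mathrm{inr}^*\circ c^*\sim\mathrm{id}$. So $c^*$ is an equivalence, and so is $p^*=\mathrm{inl}^*\circ c^*$. ∎

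## 5 Rezk Completions for Finitary Theories

We now construct completions for models of a finitary theory $\Phi$ over the unit type. No truncation hypothesis is imposed. For $B:\Phi(X)$ and $a:X^n$, we write $B^a$ for the model $[\mathrm{id},a]^*B$ on $X+[n]$, and also for the corresponding table in $\Phi_B[n]$.

**Definition 5.1.** Following [ANST], an **indiscernibility** $b\asymp_Bb'$ is an identity $B^b=B^{b'}$ in $\Phi_B[1]$. The model $B$ is **univalent** if $b\mapsto B^b$ is an embedding. It is **stable** if the restriction map
$$(b\asymp_{B^a}b')\to(b\asymp_Bb')$$
is an equivalence for all $n$, all $a:X^n$ and all $b,b':X$.

A **cover** $p:B\to C$ is a surjection on objects with an identity $B=p^*C$. It is a **Rezk completion** if $C$ is univalent.

**Theorem 5.2.** *Let $B:\Phi(X)$ be stable.*

1. *Every cover $p:B\to C$ induces equivalences $(pb\asymp_Cpb')\to(b\asymp_Bb')$.*
2. *$B$ has a Rezk completion.*
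3. *If $B$ is univalent, then every Rezk completion of $B$ is an equivalence on objects.*

*Proof.* (1) The assignment $(Z,c)\mapsto\Phi_{c^*C}[1]$ is a finitary theory over $\operatorname{ob}C$, by the same splitting of cases as for extensions. Apply Proposition 4.3 to the theory of identities between its models $C^{pb}$ and $C^{pb'}$. The hypothesis of that proposition is precisely stability of $B$.

(3) By (1) and univalence of both models, $p$ is an embedding. It is also surjective.

(2) Let $R_n$ be the image of the map $X^n\to\Phi_B[n]$, $a\mapsto B^a$. Put $Y=R_1$ and $p(x)=B^x$.

*Step 1: the restriction map $R_n\to Y^n$ is an equivalence.* It is surjective by finite choice. To see that it is an embedding, we show by induction on $n$ that
$$(B^a=B^{a'})\to\prod_i(B^{a_i}=B^{a'_i})$$
is an equivalence. We have $\Phi_B[n+1]\simeq\sum_{e:\Phi_B[n]}\Phi_e[1]$, where $e$ is regarded as a model on $X+[n]$. Under this equivalence, $B^{(a,b)}$ corresponds to $(e,e^b)$ with $e=B^a$. For any $e'$, consider the restriction map
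$$\big((e,e^b)=(e',e'^{\,b'})\big)\to(e=e')\times(B^b=B^{b'}).$$
Work fiberwise over $e=e'$ and use path induction. The map becomes $(b\asymp_eb')\to(b\asymp_Bb')$, which is an equivalence by stability. This completes the induction.

*Step 2: an auxiliary theory.* Let $N\ge1$ bound the arities of $\Phi$. Define a finitary theory $\Psi$ over $Y$ whose models on $(Z,c)$ consist of

- a model $s:\Phi_B(Z)$;
- identities $s|z=c(z)$ in $\Phi_B[1]$, for all $z:Z$;
- proofs that $s|z$ lies in $R_N$, for all $z:Z^N$.

Its arities lie between $1$ and $N$. For such $n$, a table in $\Phi_B[n]$ lies in $R_n$ if and only if all its subtables along maps $[N]\to[n]$ lie in $R_N$, because one of these maps has a section. So $\Psi[n](y)$ is the fiber of $R_n\to Y^n$ over $y$. By Step 1 and Lemma 4.2, every $\Psi(Z,c)$ is contractible.

*Step 3: the cover.* The element of $\Psi(Y,\mathrm{id})$ gives a model $B'$ on $X+Y$ extending $B$. Put $C=\mathrm{inr}^*B'$. Take $Z=X+Y$ and $c=[p,\mathrm{id}]$, and consider the two extensions of $B$ to $X+Z$ given by
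$$(\mathrm{id}+c)^*B'\qquad\text{and}\qquad[\mathrm{inl},\mathrm{id}]^*B'.$$

The first underlies an element of $\Psi(Z,c)$, by restriction. So does the second. Its unary tables are $B^x=p(x)$ at $x:X$ and $y$ at $y:Y$. Its table at $z:Z^N$ is obtained from the table of $B'$ at $cz$, which is merely some $B^a$, by replacing the entries with $z_i$ in $X$ by duplicates of $z_i$. That table therefore lies in $R_N$.

The two extensions are thus equal. Restricting to $Z$ gives $c^*C=B'$, and restricting further to $X$ gives $p^*C=B$.

*Step 4: univalence.* Since $c^*C=B'$, the composite
$$Y\xrightarrow{\ y\mapsto C^y\ }\Phi_C[1]\longrightarrow\Phi_B[1]$$
is the inclusion of $R_1$, and so is an embedding. By (1) and surjectivity of $p$, the second map induces equivalences on the identity types between the elements $C^y$. Hence the first map is an embedding. ∎

**Remark 5.3.** All models of $\Phi$ are stable if and only if all covers induce equivalences on indiscernibilities. One direction is (1). For the other, the map in Definition 5.1 is a retraction of the map induced by the cover $B^a\to B$.

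Neither (2) nor (3) holds without stability. The first example uses the indiscernibilities of graphs, which are discussed in [ANST].

**Example 5.4.** Take the theory of graphs, with one binary field $A$ valued in sets. The graph with one vertex and two loops has no Rezk completion. Suppose $C$ were one, and let $y$ be the image of the vertex. The table $C^y$ is the triple $(A(y,-),A(-,y),A(y,y))$. It has a loop that fixes the first two components and swaps the two elements of the third. By univalence, this loop comes from some $q:y=y$. But $q$ acts on $A(y,y)$ by the composite of its actions in the two variables, and both are trivial. This is a contradiction.

**Example 5.5.** Write $K_n=K(\mathbb Z/2,n)$. Take the theory with a unary field dividing the objects into two sorts $X_0,X_1$, and a binary field $\kappa:X_0\times X_1\to K_2$. A model is univalent if and only if both transposes of $\kappa$ are embeddings. Using the addition and cup product of [LM], consider the models
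$$
\begin{aligned}
B:&\quad X_0=X_1=K_2, &&\kappa(a,a')=a+a',\\
C:&\quad X_0=X_1=K_1\times K_2, &&\kappa\big((g,a),(g',a')\big)=g\smile g'+a+a'.
\end{aligned}
$$

For $T=K_2$ or $T=K_1\times K_2$, each component of $T\to K_2$ is a 2-type with $\pi_1=H^1(T;\mathbb Z/2)$ and $\pi_2=H^0(T;\mathbb Z/2)$. The transposes are bijective on $\pi_2$, as one sees by evaluating at the base point. They are bijective on $\pi_1$ as well. For $B$ both groups vanish, and for $C$ the cup product induces the multiplication of $\mathbb Z/2$. Since the sorts are connected 2-types, the transposes are embeddings, and both models are univalent.

The inclusion $K_2\to K_1\times K_2$ is surjective and gives a cover $B\to C$. It is not an equivalence.

Since $K_2$ is the type of groupoids merely equivalent to $K_1$, these structures have finite categorical dimension. Example 5.5 thus answers negatively, for finitary theories, the question about weak equivalences in [ANST, §1.5].

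## 6 The Rezk Completion of a Double Bicategory

We now apply the general theory to double bicategories. We first complete the hom-categories, following the treatment of monoidal categories in [WMA].

**Lemma 6.1.** *Every double bicategory $B$ has a fully faithful, identity-on-objects functor $j:B\to B^{\mathrm{loc}}$ with $B^{\mathrm{loc}}$ locally univalent. Precomposition with $j$ is an equivalence on functors into any locally univalent $D$.*

*Proof.* Replace each hom-category by its Rezk completion. Finite products and opposites of weak equivalences are weak equivalences. So by (F1), the composition functors, associators, unitors and set-valued functors of squares all extend. The comparison isomorphisms give the compositors of $j$ and its bijections on squares.

Each identity or composition operation on squares is a section of a family of sets indexed by tuples of 1-cells. On tuples in the image of $j$, define it by the operation of $B$ and the compositors. By naturality, this commutes with transport along invertible 2-cells. Such a partial section extends uniquely: at any tuple, the type of elements that agree with all transports from the image is a merely inhabited proposition. The laws are propositions, so they can be checked on cells from $B$, where they reduce to the laws of $B$.

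For a functor into $D$, the hom-functors, unitors, compositors and maps on squares extend uniquely by (F1). Its laws can again be checked on cells from $B$. ∎

**Proposition 6.2.** *Let $B$ be locally univalent. Then $(b\asymp_Bb')\simeq\mathsf{Greg}(b,b')$. The model $B$ is stable, and it is univalent in the sense of Definition 5.1 if and only if it is gregarious univalent.*

*Proof.* By Lemma 2.5, an indiscernibility is a fully faithful extension $B^b\to B$ of the identity functor that sends $*$ to $b'$. By Proposition 3.2, these correspond to $\mathsf{Greg}(b,b')$.

By path induction, the resulting equivalence is transport of $\iota$ in the family $e\mapsto\mathsf{Greg}_e(b,*)$ over $\Phi_B[1]$. It therefore sends reflexivity to the identity gregarious equivalence and commutes with restriction. Stability follows because $\mathsf{Greg}(b,b')$ is the same type in $B^a$ as in $B$. ∎

**Theorem 6.3.**

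1. *Every double bicategory $B$ has a weak equivalence $\eta:B\to\mathsf{RC}(B)$ to a univalent one.*
2. *A double bicategory $D$ is univalent if and only if precomposition with every weak equivalence is an equivalence on functors into $D$.*
3. *For univalent $B$ and $C$, the type $B=C$ is equivalent to the type of weak equivalences $B\to C$.*

*Proof.* (1) Apply Theorem 5.2 and Proposition 6.2 to $B^{\mathrm{loc}}$. The resulting $\eta$ is surjective on objects.

(2) Let $D$ be univalent and $F:A\to B$ a weak equivalence. Suppose first that $A$ and $B$ are locally univalent and that $F$ is surjective on objects. By Lemma 2.5, $F$ is the projection $p^*B\to B$ for a surjection $p$. Since $\sum_d\mathsf{Greg}(Ga,d)$ is contractible, Proposition 3.2 shows that functors into $D$ extend uniquely to a duplicated object. By iteration, they extend uniquely to finitely many duplicates. Proposition 4.3, applied to the theory of functors $c^*B\to D$, shows that $F^*$ is an equivalence.

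Next, drop local univalence of $A$. By Lemma 6.1, $F$ extends to $A^{\mathrm{loc}}$. The extension is fully faithful, as can be checked on cells from $A$. So $F^*$ is a composite of two equivalences.

For general $F$, both $\eta_B$ and $\eta_B\circ F$ are surjective on objects, because $\mathsf{RC}(B)$ is univalent. The previous case applies to both, so $F^*$ is an equivalence.

Conversely, suppose that $D$ has the extension property. Then there is a functor $r$ with $r\circ\eta_D=\mathrm{id}$. Applying what we have just proved to $\mathsf{RC}(D)$ gives $\eta_D\circ r=\mathrm{id}$. So $\eta_D$ is an equivalence on the types of objects and 1-cells, as well as on 2-cells and squares. Hence $D$ is univalent.

(3) By Lemma 2.5, a weak equivalence is a surjection $p$ with an identity $B=p^*C$. By Theorem 5.2(3), such a $p$ is an equivalence. The univalence axiom now gives the claim. ∎

**Remark 6.4.** We record three complements.

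1. The completion can be taken in the original universe. Its type of objects is a surjective image of $\operatorname{ob}B$, and its identity types are small by Proposition 6.2. Such a type is essentially small [R].
2. Horizontal and vertical saturation are propositions about cells, so they pass to $\mathsf{RC}(B)$. Hence weak double categories in the sense of [RWAN] are closed under completion.
3. Omitting vertical cells and squares from the proofs gives Theorem 6.3 for bicategories.

## 7 Univalence and Horizontal Equivalences

In this section we return to the comparison of the two univalence conditions. We first prove the exact criterion, and then use the completion to extend it to non-univalent structures.

Let $\mathsf{Ker}(x)$ be the type of pairs of a vertical adjoint equivalence $v:x\to x$ and a $\mid$-invertible square in $(1\,{}^1_1\,v)$.

**Definition 7.1.** We consider the following conditions on a double bicategory $B$.

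- **(G)** $B$ is gregarious univalent.
- **(H)** $\mathsf H_B$ is globally univalent.
- **(L)** Each forgetful map $\mathsf{Greg}(x,y)\to\mathsf{Hor}(x,y)$ is surjective.
- **(K)** Each $\mathsf{Ker}(x)$ is contractible.
- **(S)** For each vertical adjoint equivalence $v:x\to x$, the map from invertible 2-cells $1\Rightarrow v$ to $\mid$-invertible squares in $(1\,{}^1_1\,v)$ is bijective.

**Theorem 7.2.** *For every double bicategory $B$, any two of the three statements* (G), (H), *and* "(L) and (K)" *imply the third. Moreover,* (H) *implies* (L). *If $\mathsf V_B$ is locally univalent, then* (K) *is equivalent to* (S).

*Proof.* For $\alpha:(1\,{}^1_1\,v)$ and $\beta:(v\,{}^1_1\,1)$, interchange gives
$$\alpha/\beta=(1\mid\alpha)/(\beta\mid1)=(1/\beta)\mid(\alpha/1)=\beta\mid\alpha.$$
So a companion pair on $(1,v)$ is exactly a pair of $\mid$-inverse squares. Consequently, $\mathsf{Ker}(x)$ is the fiber over the identity of the pointed map
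$$\varphi_x:\sum_y\mathsf{Greg}(x,y)\to\sum_y\mathsf{Hor}(x,y).$$
Condition (G) says that all the domains are contractible, and (H) says that all the codomains are. Condition (L) says that every $\varphi_x$ is surjective.

Assume (H). Then $\varphi_x$ is surjective and its domain is equivalent to $\mathsf{Ker}(x)$. So (L) holds, and (G) is equivalent to (K).

Assume (G). Then (L) says that the codomain of $\varphi_x$ is connected, and (K) says that its loop space is contractible. Together they are equivalent to (H).

Finally, suppose that $\mathsf V_B$ is locally univalent. By (F3), the type of vertical adjoint equivalences $v$ with an invertible 2-cell $1\Rightarrow v$ is contractible. The maps in (S) assemble into a map from this type to $\mathsf{Ker}(x)$. They are all bijective if and only if $\mathsf{Ker}(x)$ is contractible. ∎

**Remark 7.3.** Theorem 7.2 implies [RWAN, Theorem 10.4], even without local univalence of $\mathsf H_B$. Vertical saturation says that *all* vertical 2-cells correspond bijectively to squares with identity top and bottom, so it implies (S). Weak horizontal invariance says that horizontal adjoint equivalences have companions. Under saturation, these companions are adjoint equivalences [RWAN, Proposition 8.4], so (L) holds.

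Our hypotheses are strictly weaker. For instance, take the double bicategory of squares in the bicategory of univalent categories, and discard the non-invertible vertical 2-cells. This destroys vertical saturation and affects none of the five conditions.

**Example 7.4.** For a category $\mathcal C$, take $\mathcal C$ with identity 2-cells as the vertical bicategory. Take terminal horizontal hom-categories, and exactly one square for each boundary. This double bicategory is locally univalent. Here $\mathsf{Greg}(x,y)\simeq(x\cong y)$, while $\mathsf{Hor}(x,y)$ is contractible.

If $\mathcal C$ is the group $\mathbb Z/2$ on one object, then (H) holds and (G) fails. If $\mathcal C$ is the univalent category of groups, then (G) holds and (H) fails. Both examples are weakly horizontally invariant, with the identity and the zero homomorphisms, respectively, as companions. So neither implication of [RWAN, Theorem 10.4] survives the deletion of vertical saturation.

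We now drop all univalence assumptions. Since $\mathsf H_B\to\mathsf H_{\mathsf{RC}(B)}$ is a weak equivalence, the completion of $\mathsf H_{\mathsf{RC}(B)}$ is also that of $\mathsf H_B$. Its unit is a surjection of 2-types
$$\pi_B:\operatorname{ob}\mathsf{RC}(B)\to\operatorname{ob}\mathsf{RC}(\mathsf H_B).$$
A **horizontally univalent model** of $B$ is a locally univalent $A$ satisfying (H), together with a weak equivalence $A\to\mathsf{RC}(B)$.

**Theorem 7.5.** *Let $B$ be any double bicategory.*

1. *The fibers of $\pi_B$ are connected if and only if $B$ satisfies* (L). *They are sets if and only if $B$ satisfies* (S). *Hence $\mathsf H_{\mathsf{RC}(B)}$ is univalent if and only if $B$ satisfies both.*
2. *If* (L) *holds, the type of horizontally univalent models of $B$ is equivalent to the type of sections of $\pi_B$. If such a model exists, then* (L) *holds.*
3. *Every surjection of 2-types is $\pi_B$ for some univalent $B$.*

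*Proof.* (1) Conditions (L) and (S) are propositions, and they are invariant under replacing 1-cells by isomorphic ones. Since $\eta$ is fully faithful and surjective on objects, they hold for $B$ if and only if they hold for $\mathsf{RC}(B)$. We may therefore assume that $B$ is univalent.

By path induction, $\mathsf{ap}_{\pi_B}$ is then the forgetful map $\mathsf{Greg}(x,y)\to\mathsf{Hor}(x,y)$. A surjection has connected fibers if and only if it is surjective on all identity types, which is (L). The loop space of the fiber at $x$ is $\mathsf{Ker}(x)$. So the fibers are sets if and only if (K) holds, or equivalently (S). Finally, $\mathsf H_B$ is the restriction of a univalent bicategory along $\pi_B$. It is therefore univalent if and only if $\pi_B$ is an equivalence.

(2) By Lemma 2.5, a locally univalent $A$ with a weak equivalence to $\mathsf{RC}(B)$ amounts to a surjection $s:W\to\operatorname{ob}\mathsf{RC}(B)$. We have $\mathsf H_A=(\pi_B\circ s)^*\mathsf{RC}(\mathsf H_B)$. So (H) holds if and only if the surjection $\pi_B\circ s$ is an equivalence. The models are thus the surjective sections of $\pi_B$. A section is surjective if and only if all fibers of $\pi_B$ are connected, and (1) completes the argument.

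(3) Let $\pi:X\to Y$ be a surjection of 2-types. Let $\mathsf V_B$ be the fundamental bigroupoid of $X$, and let $\mathsf H_B$ be the restriction along $\pi$ of the fundamental bigroupoid of $Y$. Define the squares $(u\,{}^f_g\,u')$ to be the identities
$$f\cdot\mathsf{ap}_\pi u'=\mathsf{ap}_\pi u\cdot g,$$
composed by pasting. This double bicategory is locally univalent, and each of its 1-cells has a unique adjoint equivalence structure. By path induction, a companion pair on $(h,v)$ amounts to an identity $h=\mathsf{ap}_\pi v$. Hence $\mathsf{Greg}(x,y)\simeq(x=y)$, so $B$ is univalent. The completion of $\mathsf H_B$ is the fundamental bigroupoid of $Y$, so $\pi_B=\pi$. ∎

**Example 7.6.** Apply (3) to $K(\mathbb Z/4,1)\to K(\mathbb Z/2,1)$ and restrict to the base point. The result is a finite double bicategory with one object, horizontal 1-cells $\mathbb Z/2$ and vertical 1-cells $\mathbb Z/4$. It has a square for each boundary that commutes modulo 2. It is weakly horizontally invariant and satisfies (L). Nevertheless, it has no horizontally univalent model, because $\mathbb Z/4\to\mathbb Z/2$ does not split. So gregarious univalence can always be achieved up to weak equivalence, whereas horizontal univalence can be obstructed.

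## 8 Conclusion

We determined exactly when gregarious and horizontal univalence agree (Theorems 7.2 and 7.5). We also showed that every Verity double bicategory has a Rezk completion, so that the univalence maxim for gregarious equivalences covers all of them (Theorem 6.3). The only computation specific to double bicategories in the completion of objects concerns a single duplicated object (Proposition 3.2). The rest applies to every stable finitary structure (Theorem 5.2).

The proofs have not been formalized in a proof assistant. We have not translated Section 5 into the signatures of [ANST], nor constructed the tricategory of double bicategories proposed in [RWAN]. A natural next step is to verify stability for tricategories, which would give their completion on objects by Theorem 5.2.

## References

- **[AF]** D. Ayala, J. Francis. *Flagged higher categories.* Contemp. Math. 718, 2018.
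- **[AFMVW]** B. Ahrens, D. Frumin, M. Maggesi, N. Veltri, N. van der Weide. *Bicategories in univalent foundations.* arXiv:1903.01152.
- **[AKS]** B. Ahrens, K. Kapulkin, M. Shulman. *Univalent categories and the Rezk completion.* Math. Structures Comput. Sci. 25, 2015.
- **[ANST]** B. Ahrens, P. R. North, M. Shulman, D. Tsementzis. *The Univalence Principle.* arXiv:2102.06275.
- **[B]** R. Bocquet. *Strict Rezk completions of models of HoTT and homotopy canonicity.* arXiv:2311.05849.
- **[C]** A. Campbell. *The gregarious model structure for double categories.* Talk, 2020.
- **[FS]** A. D. Fairbanks, M. Shulman. *Doubly weak double categories.* arXiv:2506.23651.
- **[HoTT]** The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics.* 2013.
- **[LM]** A. Ljungström, A. Mörtberg. *Computational synthetic cohomology theory in homotopy type theory.* Preprint, 2024.
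- **[MSV1]** L. Moser, M. Sarazola, P. Verdugo. *A model structure for weakly horizontally invariant double categories.* Algebr. Geom. Topol. 23, 2023.
- **[MSV2]** L. Moser, M. Sarazola, P. Verdugo. *Double categorical equivalences.* arXiv:2509.23181.
- **[R]** E. Rijke. *The join construction.* arXiv:1701.07538.
- **[RWAN]** N. Rasekh, N. van der Weide, B. Ahrens, P. R. North. *Insights from univalent foundations: a case study using double categories.* CSL 2025. Numbering refers to arXiv:2402.05265, February 2024.
- **[S]** M. Shulman. *Framed bicategories and monoidal fibrations.* Theory Appl. Categ. 20, 2008.
- **[V]** D. Verity. *Enriched categories, internal categories and change of base.* Repr. Theory Appl. Categ. 20, 2011.
- **[W]** N. van der Weide. *Univalent enriched categories and the enriched Rezk completion.* arXiv:2401.11752.
- **[WMA]** K. Wullaert, R. Matthes, B. Ahrens. *Univalent monoidal categories.* arXiv:2212.03146.
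- **[WW]** K. Wullaert, N. van der Weide. *The Rezk completion for elementary topoi.* arXiv:2601.04814.
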